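\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title{Majority Rule with Convex Preferences:\\ A Spatial McGarvey Theorem and\\ Its Failure in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When voters have convex preferences over a policy space in $\R^d$, majority preference is single-peaked along every line. We determine the dimensions in which this is the only restriction that the spatial model places on majority outcomes. It is the only restriction on finite voting records in every dimension, and on all compact records in the plane. In the plane, moreover, every relation generated by smoothly varying, strongly concave utilities on lines is exactly a majority relation. In every dimension $d\ge3$ the converse fails: there is a compact record that is single-peaked on each line, each finite part of which is produced by some electorate, but which no finite or infinite electorate produces as a whole. As an application, we identify the possible Condorcet winners behind any finite record.
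\end{abstract}

\section{Introduction}

The spatial model is the standard description of collective choice in political economy. Policies are points of a convex set, voters have convex preferences, and one policy defeats another if a majority prefers it. On a line the model is very restrictive, since majority preference is itself single-peaked (Black, 1948). Without spatial structure there is no restriction at all, since every tournament on a finite set is a majority relation (McGarvey, 1953). The multidimensional model lies between these cases. Its cycles typically reach almost the whole policy space (McKelvey, 1979), yet Black's theorem continues to hold on every line. Which majority relations can it produce?

For Euclidean preferences the restrictions are severe: the set of policies that defeat one given point determines the entire relation (Feld and Grofman, 1991). For general convex preferences, the restriction on lines is a familiar necessary condition. Whether it is sufficient has, to our knowledge, not been determined in any dimension above one. This is the counterpart for majority rule of the question that Sonnenschein (1973), Mantel (1974) and Debreu (1974) answered for excess demand.

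We show that the condition is sufficient if and only if $d\le2$. The data are a compact set of pairwise votes, of which only the winners are observed. Single-peakedness on lines reduces to a \emph{segment axiom}: two losers cannot both lie between the two corresponding winners. Theorem~\ref{th:main} shows that the axiom characterizes the rationalizable records in the plane, and does so in any dimension for a class that includes all finite records. Theorem~\ref{th:exact} reproduces an entire smooth relation on a planar policy space, ties included. Theorem~\ref{th:fail} shows that the axiom is insufficient when $d\ge3$. The additional restriction comes from integral geometry, and no finite set of votes can violate it.

The results relate to two bodies of work. The first extends McGarvey's theorem to structured domains, including separable preferences (Hollard and Le Breton, 1996), multidimensional product domains (Vidu, 2002) and judgment aggregation (Nehring and Pivato, 2011). Escoffier, Spanjaard and Tydrichov\'a (2022) realize finite tournaments with planar Euclidean preferences when the locations of the alternatives may be chosen. Here the locations are given and may form a continuum. Our positive results retain McGarvey's device of opposed voters who cancel on most comparisons.

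The second studies convex rationalization of individual choices (Afriat, 1967; Richter and Wong, 2004; Reny, 2015). The closest papers are Kalandrakis (2010), who characterizes the finite voting records of one voter with concave utility, and Quah and Tang (2026), who characterize the partial rankings that extend to one convex preference. We ask the same question about a majority of unobserved voters.

Section~\ref{sec:theory} sets up the model and states the positive results. Section~\ref{sec:fail} states the negative result. Section~\ref{sec:app} treats finite records, and Section~\ref{sec:end} concludes. Proofs are in the appendices.

\section{Model and Theory}\label{sec:theory}

\subsection{Notation and Setup}

The policy space $X\subset\R^d$ is compact and convex, with nonempty interior. Write $S$ for the unit sphere and $[y,y']$ for a closed segment. Smooth means $C^\infty$.

A \emph{vote} is a pair $(x,y)$ of distinct points of $X$, with \emph{loser} $x$ and \emph{winner} $y$. Its \emph{direction} is $v(x,y)=(y-x)/|y-x|$. A \emph{record} is a compact set of votes. A \emph{voter} is a continuous quasi-concave function $u:X\to\R$. An \emph{electorate} is a Borel probability measure $\mu$ on the set of voters, which carries the supremum norm.

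\begin{definition}[Rationalization]
Policy $y$ \emph{defeats} $x$ if $\mu\{u:u(y)>u(x)\}>1/2$. The set of such pairs $(x,y)$ is the \emph{majority relation} of $\mu$. The electorate \emph{rationalizes} a record $K$ if its majority relation contains $K$.
\end{definition}

An electorate is \emph{classical} if it consists of an odd number of equally weighted voters whose utilities are smooth and strongly concave on $\R^d$. Each such voter has a unique ideal point, which need not lie in $X$.

\subsection{Single-Peakedness on Lines}

\begin{definition}[Segment axiom]
A record $K$ satisfies the \emph{segment axiom} if there are no votes $(x,y),(x',y')\in K$ with $x,x'\in[y,y']$.
\end{definition}

The axiom is necessary for rationalization. Two strict majorities share a voter $u$, and a violation would give
\begin{equation}\label{eq:nec}
\min\{u(x),u(x')\}\ge\min\{u(y),u(y')\}>\min\{u(x),u(x')\}.
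\end{equation}
Only two votes on the same line can violate it.

\begin{definition}[Utility field]
A \emph{utility field} is a smooth function $F:S\times\R^d\to\R$ such that $F(-v,x)=F(v,x)$ and $\nabla_x^2F$ is negative definite on $S\times X$. It generates the relation
\[
P_F=\{(x,y)\in X^2:\ x\ne y,\ F(v,y)>F(v,x)\text{ for }v=v(x,y)\}.
\]
\end{definition}

A utility field lets a different concave utility decide the votes in each direction. Only smoothness links one direction to another.

\begin{proposition}\label{pr:field}
For a record $K$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ satisfies the segment axiom.
\item[(ii)] For every line, the votes on that line are rationalized by a single voter.
\item[(iii)] $K\subset P_F$ for some utility field $F$.
\end{enumerate}
\end{proposition}

\subsection{Main Result}

\begin{theorem}[Spatial McGarvey theorem]\label{th:main}
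Let $K$ be a record. Suppose that $d\le2$, or that $K$ is finite, or that
\begin{quote}
\textup{(H)} for some $e\in S$, a single voter rationalizes all the votes in $K$ whose direction is orthogonal to $e$.
\end{quote}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] Some electorate rationalizes $K$.
\item[(ii)] $K$ satisfies the segment axiom.
\item[(iii)] A classical electorate rationalizes $K$.
\end{enumerate}
\end{theorem}

Condition (H) holds vacuously when some linear index, such as total spending, differs between the two alternatives in every vote.

The proof uses almost linear voters $u_\theta(x)=\theta\cdot x+\varepsilon\varphi(\theta,x)$, with $\theta$ uniform on $S$. At $\varepsilon=0$ every vote is tied. For small $\varepsilon$, a vote with direction $v$ is decided by the voters whose $\theta$ is nearly orthogonal to $v$. The task is to choose the concave perturbations so that these voters, on balance, agree with $F(v,\cdot)$.

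\subsection{Exact Representation in the Plane}

In the plane each $\theta$ is orthogonal to only one pair of directions $\pm\theta^\perp$. This permits a stronger conclusion.

\begin{theorem}\label{th:exact}
Let $d=2$ and let $F$ be a utility field. For all sufficiently small $\varepsilon>0$, the electorate
\[
u_\theta(x)=\theta\cdot x+\varepsilon F(\theta^\perp,x),\qquad\theta\text{ uniform on }S,
\]
has majority relation exactly $P_F$.
\end{theorem}

\section{A Further Restriction in Higher Dimensions}\label{sec:fail}

\begin{theorem}\label{th:fail}
If $d\ge3$, there is a record $K$ that satisfies the segment axiom and is not rationalized by any electorate.
\end{theorem}

\begin{remark}[Finite tests]
By Theorem~\ref{th:main}, every finite subset of this record is rationalized by a classical electorate. Thus, for $d\ge3$, no list of forbidden finite configurations of votes characterizes the rationalizable records.
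\end{remark}

\begin{remark}[Smoothness]
By Proposition~\ref{pr:field}, $K\subset P_F$ for some utility field $F$. Hence Theorem~\ref{th:exact} also fails for $d\ge3$, even if agreement is required only on a given compact subset of $P_F$. Neither ties nor lack of regularity causes the failure.
\end{remark}

\paragraph{Geometric content.}
The record selects a point continuously on every line that meets a ball, and requires the median of the voters' peaks on that line to be close to the selected point. Informally, the obstruction is as follows. A voter's peak on a line is where the line touches one of her indifference surfaces. In three dimensions, a surface that bends in one tangent direction bends in almost all of them. Peaks on one family of lines therefore force peaks on other families. On lines near the center, we make the selected point oscillate rapidly, which forces majority margins to be small relative to total curvature. On the outer lines, we choose it so that total curvature is in turn bounded by those margins. The two bounds are incompatible. Appendix~\ref{app:B} gives the proof.

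\section{Application: Finite Voting Records}\label{sec:app}

Theorem~\ref{th:main} and Proposition~\ref{pr:field} immediately give McGarvey's theorem with prescribed locations.

\begin{corollary}
A tournament on a finite subset of $X$ is induced by a classical electorate if and only if its restriction to every line is a single-peaked linear order. If no three of the points are collinear, every tournament occurs.
\end{corollary}

A \emph{Condorcet winner} is a point that defeats every other point of $X$. To find the possible winners, we add the candidate to the data as a virtual observation and cap utility at its level. Seror (2026) uses this device for an individual's unknown ideal point.

\begin{proposition}[Possible Condorcet winners]\label{pr:cw}
Let $K$ be a finite record whose votes have $k$ distinct directions up to sign, and let $y^*\in X$. The following are equivalent.
\begin{enumerate}
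\item[(i)] Some electorate rationalizes $K$ and has Condorcet winner $y^*$.
\item[(ii)] $K$ satisfies the segment axiom, and no $(x,y)\in K$ has $x\in[y^*,y]$.
\item[(iii)] A classical electorate of $2k+1$ voters rationalizes $K$ and has Condorcet winner $y^*$.
\end{enumerate}
\end{proposition}

Each vote excludes a single ray. For $d\ge2$, a rationalizable finite record is therefore compatible with a Condorcet winner at almost every point, however many cycles it contains.

\section{Conclusion}\label{sec:end}

Single-peakedness on lines exhausts the implications of convex preferences for compact majority records exactly when the policy space has at most two dimensions. It exhausts their implications for finite records in every dimension. For arbitrary infinite records with $d\ge3$, we have given a sufficient condition and ruled out any characterization by finite configurations, but we have not supplied a replacement axiom. Our constructions also use distant ideal points and narrow majorities. Confining ideal points to $X$, or observing vote shares, leads to different problems.

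\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Afriat, S. N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8, 67--77.

Black, D. (1948). On the rationale of group decision-making. \emph{Journal of Political Economy} 56, 23--34.

Debreu, G. (1974). Excess demand functions. \emph{Journal of Mathematical Economics} 1, 15--21.

Escoffier, B., O. Spanjaard and M. Tydrichov\'a (2022). Weighted majority tournaments and Kemeny ranking with 2-dimensional Euclidean preferences. \emph{Discrete Applied Mathematics} 318, 6--12.

Feld, S. L. and B. Grofman (1991). The half-win set and the geometry of spatial voting games. \emph{Public Choice} 70, 245--250.

Hollard, G. and M. Le Breton (1996). Logrolling and a McGarvey theorem for separable tournaments. \emph{Social Choice and Welfare} 13, 451--455.

John, F. (1938). The ultrahyperbolic differential equation with four independent variables. \emph{Duke Mathematical Journal} 4, 300--322.

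Kalandrakis, T. (2010). Rationalizable voting. \emph{Theoretical Economics} 5, 93--125.

Kannai, Y. (1974). Approximation of convex preferences. \emph{Journal of Mathematical Economics} 1, 101--106.

Mantel, R. (1974). On the characterization of aggregate excess demand. \emph{Journal of Economic Theory} 7, 348--353.

McGarvey, D. C. (1953). A theorem on the construction of voting paradoxes. \emph{Econometrica} 21, 608--610.

McKelvey, R. D. (1979). General conditions for global intransitivities in formal voting models. \emph{Econometrica} 47, 1085--1112.

Nehring, K. and M. Pivato (2011). Incoherent majorities: the McGarvey problem in judgement aggregation. \emph{Discrete Applied Mathematics} 159, 1488--1507.

Plott, C. R. (1967). A notion of equilibrium and its possibility under majority rule. \emph{American Economic Review} 57, 787--806.

Quah, J. K.-H. and R. Tang (2026). Revealed convex preference. arXiv:2610.34771.

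Reny, P. J. (2015). A characterization of rationalizable consumer behavior. \emph{Econometrica} 83, 175--192.

Richter, M. K. and K.-C. Wong (2004). Concave utility on finite sets. \emph{Journal of Economic Theory} 115, 341--357.

Rubin, B. (1999). Inversion and characterization of the hemispherical transform. \emph{Journal d'Analyse Math\'ematique} 77, 105--128.

Seror, A. (2026). Concave rationalization with an ideal point: an Afriat theorem and an application to survey design. arXiv:2401.03876.

Sonnenschein, H. (1973). Do Walras' identity and continuity characterize the class of community excess demand functions? \emph{Journal of Economic Theory} 6, 345--354.
\par}

\appendix
\numberwithin{equation}{section}

\section{Proofs of the Positive Results}

\subsection{Preliminary: reduction to classical electorates}

Part (a) below is a version of the approximation of convex preferences by concave utilities (Kannai, 1974).

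\begin{lemma}\label{le:approx}
\textup{(a)} For every voter $u$ and $\delta>0$, there is a smooth strongly concave $\tilde u$ on $\R^d$ such that $\tilde u(y)>\tilde u(x)$ whenever $u(y)\ge u(x)+\delta$.

\textup{(b)} Every rationalizable record is rationalized by a classical electorate.
\end{lemma}

\begin{proof}
(a) Let $A_0\supset\dots\supset A_J$ be the nonempty sets among $A_j=\{u\ge\min u+j\delta/2\}$. Choose $\rho>0$ such that $|u(x)-u(x')|<\delta/2$ when $|x-x'|<\rho$. For $\eta\in(0,1)$, the function $w=-\sum_j\eta^j\dist(\cdot,A_j)$ is concave. Suppose $u(y)\ge u(x)+\delta$, and let $i$ be the largest index with $y\in A_i$. Then $\dist(x,A_i)\ge\rho$, so
\[
w(y)-w(x)\ge\eta^i\Bigl(\rho-\frac{\eta}{1-\eta}\operatorname{diam}X\Bigr)\ge\eta^J\rho/2
\]
for small $\eta$. Mollify $w$ and subtract a small multiple of $|x|^2$.

(b) The sets $\{(x,y):\mu\{u(y)-u(x)>3\delta\}>1/2+\delta\}$ are open by Fatou's lemma. They increase as $\delta\downarrow0$ and cover $K$, so one of them contains $K$. Partition the separable space of voters into countably many Borel sets of diameter below $\delta$, and move the mass of each set to one of its members. Approximate the result within $\delta$ in total variation by an odd number of equally weighted voters. In every vote, a strict majority of them has $u(y)-u(x)>\delta$. Apply (a) to each voter.
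\end{proof}

\subsection{Proof of Proposition~\ref{pr:field}}

\noindent\textbf{(i) $\Rightarrow$ (ii).} Identify the line with $\R$. Among the pairs $s<t$ that are voted on, let $K^+$ contain those won by $t$ and $K^-$ those won by $s$. If $K^+$ is empty, take $u(t)=-t$. Otherwise put
\[
h_0(s,t)=\max\bigl\{\min(a-s,b-t):(a,b)\in K^+\text{ or }(b,a)\in K^+\bigr\}.
\]
This function is continuous, symmetric, nonincreasing, and nonnegative on $K^+$. The axiom says that no point of $K^-$ lies coordinatewise weakly below a point of $K^+$. Since both sets consist of increasing pairs, $h_0<0$ on $K^-$. By compactness, for small $\eta>0$ the function $h=h_0+\eta-\eta^2(s+t)$ is positive on $K^+$ and negative on $K^-$.

In each variable, $h$ decreases strictly from $+\infty$ to $-\infty$. Its zero set is therefore the graph of a continuous decreasing involution $\sigma$. Let $u(t)=\min\{t,\sigma(t)\}$, which is quasi-concave. Take $s<t$. If $h(s,t)>0$, then $s<\sigma(t)$ and $u(s)\le s<u(t)$. If $h(s,t)<0$, then $\sigma(t)<s$ and $u(t)\le\sigma(t)<u(s)$. Extend $u$ to $X$ by orthogonal projection onto the line.

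\medskip
\noindent\textbf{(ii) $\Rightarrow$ (iii).} By compactness and Lemma~\ref{le:approx}(a), the votes on each line are rationalized by a smooth strongly concave function. As $K$ is compact, the same function works on all nearby lines. The lines meeting $X$ form a compact set, and the others carry no votes. So there are finitely many such functions $f_j$, and a smooth partition of unity $\chi_j$ on the manifold of unoriented lines, such that $f_j$ works wherever $\chi_j>0$. Put
\[
F(v,x)=\sum_j\chi_j(x+\R v)f_j(x)-A\,|x-(x\cdot v)v|^2 .
\]
The weights and the last term are constant along direction $v$. Hence $K\subset P_F$, and the second derivative of $F(v,\cdot)$ in direction $v$ is uniformly negative. For large $A$, the whole Hessian is negative definite on $S\times X$.

\medskip
\noindent\textbf{(iii) $\Rightarrow$ (i).} Two violating votes have a common direction $\pm v$. Apply \eqref{eq:nec} to $u=F(v,\cdot)$. \qed

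\subsection{Proof of Theorem~\ref{th:main}}

Inequality \eqref{eq:nec} gives (i) $\Rightarrow$ (ii), and Lemma~\ref{le:approx} gives (i) $\Leftrightarrow$ (iii). Assume (ii), and take a utility field with $K\subset P_F$. If $d=1$, the voter $F(1,\cdot)$ suffices, so let $d\ge2$. If $K$ is finite, (H) holds vacuously for a generic $e$. If $d=2$, it holds with the voter $F(e^\perp,\cdot)$. We may therefore assume (H).

\medskip
\noindent\emph{Step 1: a linear criterion.} Let $\varphi:S\times X\to\R$ be continuous and concave in $x$. For a vote with direction $v$, set
\[
I_\varphi(x,y)=\int_{S\cap v^\perp}\bigl(\varphi(\theta,y)-\varphi(\theta,x)\bigr)\,d\theta,
\]
using counting measure when $d=2$. We claim that $K$ is rationalizable if $I_\varphi>0$ on $K$.

The concave voter $\theta\cdot x+\varepsilon\varphi(\theta,x)$ supports the winner exactly when $\theta\cdot v+\varepsilon\Delta(\theta)>0$, where $\Delta(\theta)=(\varphi(\theta,y)-\varphi(\theta,x))/|y-x|$ is continuous on $S\times K$. Write $\theta=tv+\sqrt{1-t^2}\,\xi$ with $\xi\in S\cap v^\perp$. The uniform distribution has density $c_d(1-t^2)^{(d-3)/2}\,dt\,d\xi$, and the perturbation matters only where $t=O(\varepsilon)$. The winner's share is thus
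\[
\frac12+c_d\,\varepsilon\,\frac{I_\varphi(x,y)}{|y-x|}+o(\varepsilon),
\]
uniformly on $K$. Since $I_\varphi$ is continuous, the claim follows.

\medskip
\noindent\emph{Step 2: votes nearly orthogonal to $e$.} By (H), Lemma~\ref{le:approx}(a) and compactness, there are a smooth concave $f$ and $\delta\in(0,1/2)$ such that $f(y)>f(x)$ for all votes with $|v\cdot e|\le2\delta$. Put
\[
\rho(\theta)=|e-(\theta\cdot e)\theta|,\qquad b(\theta)=\frac{e-(\theta\cdot e)\theta}{\rho(\theta)}\quad\text{when }\rho(\theta)>0 .
\]
For $\theta\perp v$ we have $v\cdot e=v\cdot(e-(\theta\cdot e)\theta)$, and so $\rho(\theta)\ge|v\cdot e|$. Equality holds at the normalized projection $\theta^*$ of $e$ onto $v^\perp$. If $v=\pm e$, it holds at any unit $\theta^*\perp v$.

Let $\varphi_0(\theta,x)=\max\{2\delta-\rho(\theta),0\}f(x)$. Then $I_{\varphi_0}\ge0$ on $K$, with strict inequality where $|v\cdot e|\le\delta$.

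\medskip
\noindent\emph{Step 3: the other votes.} Let $\chi\ge0$ be continuous, equal to $0$ near $0$ and to $1$ on $[\delta,1]$. For $\lambda>0$, let
\[
\varphi_1(\theta,x)=\chi(\rho(\theta))\,\rho(\theta)^{-\lambda}F(b(\theta),x).
\]
For votes with $|v\cdot e|\ge\delta$, the identity $v\cdot e=\rho(\theta)\,v\cdot b(\theta)$ gives
\[
|v\cdot e|^\lambda I_{\varphi_1}(x,y)=\int_{S\cap v^\perp}|v\cdot b(\theta)|^\lambda\bigl(F(b(\theta),y)-F(b(\theta),x)\bigr)\,d\theta .
\]
By compactness there are $c>0$ and $\eta\in(0,1/2)$, independent of the vote, such that the difference in parentheses is at least $c$ when $|v\cdot b(\theta)|\ge1-2\eta$. Also $|v\cdot b(\theta^*)|=1$, and $b$ is uniformly continuous on $\{\rho\ge\delta\}$. Hence $|v\cdot b(\theta)|\ge1-\eta$ on a subset of $S\cap v^\perp$ of measure at least some fixed $c'>0$. The integral is at least $cc'(1-\eta)^\lambda-C(1-2\eta)^\lambda$, which is positive for large $\lambda$.

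Fix such a $\lambda$. For large $A$, the function $\varphi=\varphi_1+A\varphi_0$ has $I_\varphi>0$ on all of $K$. \qed

\subsection{Proof of Theorem~\ref{th:exact}}

Fix $x\ne y$ with direction $v$, and let $\alpha\in[-\pi,\pi]$ be the angle from $v$ to $\theta$. Voter $\theta$ prefers $y$ exactly when
\[
g(\alpha)=\cos\alpha+\varepsilon\Delta(\alpha)>0,\qquad
\Delta(\alpha)=\frac{F(\theta^\perp,y)-F(\theta^\perp,x)}{|y-x|}.
\]
Both $\Delta$ and $\Delta'$ are bounded uniformly in $x,y$. So for small $\varepsilon$, chosen independently of $x,y$, the function $g$ is positive for $|\alpha|\le\pi/4$, negative for $|\alpha|\ge3\pi/4$, and strictly monotone on the two remaining intervals. The supporters of $y$ form an arc $(-\alpha_-,\alpha_+)$. At $\alpha=\pm\pi/2$, the vector $\theta^\perp$ is parallel to $v$. Thus $\alpha_--\pi/2$ and $\alpha_+-\pi/2$ both have the sign of $F(v,y)-F(v,x)$. The arc is longer than $\pi$ exactly when $(x,y)\in P_F$. \qed

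\subsection{Proof of Proposition~\ref{pr:cw}}

\noindent\textbf{(i) $\Rightarrow$ (ii).} The axiom follows from \eqref{eq:nec}. Suppose $(x,y)\in K$ and $x\in[y^*,y]$. Then $x\ne y^*$, because $y^*$ is undefeated. The majority relation contains $(x,y)$ and $(x,y^*)$, which violate the axiom.

\medskip
\noindent\textbf{(ii) $\Rightarrow$ (iii).} Let $Z$ be the set of alternatives in $K$ other than $y^*$. Fix one of the $k$ directions $v$, and let $L=y^*+\R v$. To the votes parallel to $v$, add the virtual votes $(z,y^*)$ for $z\in Z\cap L$. By (ii), the enlarged set satisfies the axiom. Proposition~\ref{pr:field}(iii) and Lemma~\ref{le:approx}(a) give one smooth strongly concave $f$ that rationalizes it. Subtracting a large multiple of $\dist(\cdot,L)^2$ preserves these comparisons and ensures $f(y^*)>\max_Zf$.

Choose $c$ strictly between these two values. For small $\eta>0$, the strongly concave function $\min\{f,\ c-\eta|\cdot-y^*|^2\}$ equals $f$ on $Z$ and equals the quadratic near $y^*$. Mollifying with a narrow even kernel gives a smooth strongly concave $f_v$ that has ideal point $y^*$ and rationalizes the votes parallel to $v$.

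Choose a vector $\theta_v$ orthogonal to $v$ and to none of the other directions, with $\theta_v=0$ if $d=1$. Take the $2k$ voters $\varepsilon f_v(x)\pm\theta_v\cdot x$ and the voter $-|x-y^*|^2$. This is a pairing as in Plott (1967). For small $\varepsilon$, the winner of a vote parallel to $v$ is supported by both members of pair $v$ and by one member of every other pair. It therefore has at least $k+1$ supporters. The utilities of pair $v$ sum to $2\varepsilon f_v$, so at least one member strictly prefers $y^*$ to any given $x\ne y^*$. With the last voter, $y^*$ has at least $k+1$ supporters.

\medskip
\noindent\textbf{(iii) $\Rightarrow$ (i)} is immediate. \qed

\section{Proof of Theorem~\ref{th:fail}}\label{app:B}

It suffices to construct a record in $\R^3$ that satisfies the axiom and has no classical rationalization. A scaled copy can be placed in a three-dimensional slice of $X$, and Lemma~\ref{le:approx}(b) then excludes all electorates.

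\subsection{Lines, pencils and peaks}

An oriented line is $\ell=\{z+tv:t\in\R\}$, with $v\in S$ and $z\perp v$. Lines carry the measure $d\ell=dz\,dv$. We identify $(x,v)\in\R^3\times S$ with $(\ell,t)$, where $x=z+tv$, so that $dx\,dv=d\ell\,dt$. Put
\[
r=|z|=|x\times v|,\qquad\omega=(x\times v)/r\quad(r>0).
\]
Both depend only on $\ell$. The \emph{pencil} $(x,\theta)\in\R^3\times S$ is the circle of oriented lines through $x$ orthogonal to $\theta$, measured by arc length. Let
\[
\cP(a,b)=\{(x,\theta):|\theta\cdot x|\le a,\ |x|\le b\}.
\]

Let $u$ be smooth and strongly concave. Away from its ideal point, put $n=\nabla u/|\nabla u|$, and let $\II$ be the positive definite form $-\nabla^2u/|\nabla u|$ on $n^\perp$. Its trace $H$ and determinant $G$ are $O(\rho^{-1})$ and $O(\rho^{-2})$ at distance $\rho$ from the ideal point, so both are locally integrable. Let $p(\ell)$ be the $t$-coordinate of the peak of $u$ on $\ell$.

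For a classical electorate, $\E$ denotes the average over voters. Let $\nu_\ell(I)$ be the share of voters with $p(\ell)\in I$, and define the margin
\[
m(x,v)=m(\ell,t)=\E\sgn(n(x)\cdot v)=\E\sgn(p(\ell)-t).
\]

\begin{lemma}[Tangent lines]\label{le:tangent}
\textup{(a)} Let $B\subset\R^3\times S$ be Borel. Then
\[
\int\mathbf 1_B(\ell,p(\ell))\,d\ell=\int_{\R^3}\int_{S\cap n(x)^\perp}\mathbf 1_B(x,v)\,\II(v,v)\,dv\,dx .
\]
\textup{(b)} With a constant $C$ depending only on $b$,
\[
\int_{(x,n(x))\in\cP(a,b)}(H+G)\,dx\le C\int\mathbf 1\{r\le a+1,\ |p(\ell)|\le b+1\}\,d\ell .
\]
\end{lemma}

\begin{proof}
(a) Zero is a regular value of $(x,v)\mapsto\nabla u(x)\cdot v$. By the coarea formula, both sides equal
\[
\iint\mathbf 1_B\,\delta(\nabla u\cdot v)\,|\nabla^2u(v,v)|\,dx\,dv,
\]
where $\delta$ is the Dirac mass. Integrate first in $t$ for the left side and first in $v$ for the right side. Lines through the ideal point form a null set.

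We will use (a) together with the following elementary bounds. For a measurable subset $A$ of the tangent circle with length $|A|\ge c>0$, diagonalizing $\II$ gives
\begin{equation}\label{eq:spread}
c'H\le\int_A\II(v,v)\,dv\le|A|\,H,
\end{equation}
where $c'>0$ depends only on $c$. The upper bound holds for every measurable $A$.

(b) Consider a tangent plane with $(x,n(x))\in\cP(a,b)$. Let $D$ be the unit disc in this plane centered at its point nearest the origin. Lines meeting $D$ have $r\le a+1$. From any point of the plane with norm at most $b+1$, the directions of the lines in the plane that meet $D$ have length at least $c(b)>0$. Part (a) and \eqref{eq:spread} now give the bound for $H$.

The map $x\mapsto(n(x),n(x)\cdot x)$ into the space $S\times\R$ of oriented planes is injective, because $x$ is the unique maximizer of $u$ on its tangent plane. Since $d(n\cdot x)=n\cdot dx+x\cdot dn$, its absolute Jacobian is $G$. So the integral of $G$ is the measure of the set of tangent planes under consideration.

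In such a plane, let $y$ maximize $u$ on the unit circle centered at $x$. On the open segment from $x$ to $y$, utility exceeds all its values on that circle. Any line in the plane that crosses this segment therefore peaks inside the circle, so $|p(\ell)|\le b+1$. The lines that cross the segment and meet $D$ have planar measure
\[
\int_{[x,y]}\int\mathbf 1\{(\xi+\R v)\cap D\ne\emptyset\}\,|\sin\angle(v,y-x)|\,dv\,d\xi\ge c''(b)>0 .
\]
Finally, integrating over the lines in a plane and then over all planes gives $2\pi\,d\ell$, because each direction $v$ is orthogonal to a unit circle of normals. This proves the bound for $G$.
\end{proof}

In the next lemma, $\operatorname{div}^2\Psi=\sum_{i,j}\partial_{x_i}\partial_{x_j}\Psi_{ij}$, with derivatives taken at fixed $\theta$.

\begin{lemma}[Tangential derivatives]\label{le:transport}
Let $\Psi(x,\theta)$ be a smooth symmetric matrix function supported in $\cP(a,b)$, with $\Psi(x,\theta)\theta=0$. Then, with an absolute constant $C$,
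\[
\Bigl|\int(\operatorname{div}^2\Psi)(x,n(x))\,dx\Bigr|\le C\|\Psi\|_{C^2}\int_{(x,n(x))\in\cP(a,b)}(H+G)\,dx .
\]
\end{lemma}

\begin{proof}
By a fixed partition of unity in $\theta$ and a rotation, assume that $\theta_3>1/2$ on the support. Write $x=(y,z)\in\R^2\times\R$ and $q=-(\theta_1,\theta_2)/\theta_3$. Where $n_3>0$, the level surface $u=s$ is a graph $z=g(y,s)$, with $g$ convex in $y$ and $g_s>0$. We have $dx=g_s\,dy\,ds$, and $\theta=n(x)$ corresponds to $q=\nabla_yg$. On the support, $|\nabla_y^2g|\le CH$ and $\det\nabla_y^2g\le CG$.

From now on indices range over $\{1,2\}$. Put $T_i=\partial_{y_i}+q_i\partial_z$. The condition $\Psi\theta=0$ and symmetry give $\operatorname{div}^2\Psi=\sum_{i,j}T_iT_j\Psi_{ij}$. Fix $i,j$ and let $A=\Psi_{ij}$. Subscripts $k,l$ on $A$ denote $q$-derivatives, and we sum over these two indices. After substituting $(z,q)=(g,\nabla_yg)$, total derivatives are
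\[
D_iA=T_iA+g_{ik}A_k,\qquad D_sA=g_sA_z+g_{sk}A_k .
\]
Write $\simeq$ for equality up to the bound in the statement. Integrating by parts with respect to $dy\,ds$,
\begin{align*}
\int g_sT_iT_jA&\simeq\int g_sD_i(T_jA)=-\int g_{si}T_jA\\
&=\int g_{sij}A+\int g_{si}g_{jk}A_k
\simeq\int(g_{si}g_{jk}-g_{sk}g_{ij})A_k .
\end{align*}
The last coefficient equals $D_i(g_sg_{jk})-D_k(g_sg_{ij})$. One more integration by parts gives
\[
\int g_sT_iT_jA\simeq-\int g_s(g_{jk}g_{il}-g_{ij}g_{kl})A_{kl}\simeq0,
\]
because each expression in parentheses is $0$ or $\pm\det\nabla_y^2g$.

To justify the integrations, restrict them to $s\le s_0<\max u$. The integrands then have compact support in the graph coordinates. The only boundary term is $\int g_{ij}A\,dy$ at $s=s_0$. It is bounded by $C\|A\|_\infty$ times the integral of $H$ over $\{u=s_0\}$. If this surface has diameter $\rho$, then it has area $O(\rho^2)$ and $H=O(\rho^{-1})$ on it. The boundary term therefore vanishes as $s_0\uparrow\max u$.
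\end{proof}

Combining the two lemmas and averaging over voters gives, for such $\Psi$,
\begin{equation}\label{eq:key}
\Bigl|\E\int(\operatorname{div}^2\Psi)(x,n(x))\,dx\Bigr|\le C(b)\,\|\Psi\|_{C^2}\int_{r\le a+1}\nu_\ell([-b-1,b+1])\,d\ell .
\end{equation}

\subsection{Construction of the record}

Define the polynomial $\Phi_0(v)=v_1^5+v_2^3$ and the following functions of oriented lines:
\[
h=r^2+v_1^6+v_2^4-6,\qquad\Phi=(x\times v)_3+v_3+\Phi_0(v).
\]
Let $O=\{h<0\}$, so that $\{r\le2\}\subset O\subset\{h<1\}\subset\{r<3\}$. Let $\alpha=e^{1/h}$ on $O$ and $\alpha=0$ elsewhere.

When differentiating in $v$, we extend functions to $v\ne0$ by homogeneity of degree zero. For $|v|=1$ put
\[
Q=|\nabla_x\Phi\times\nabla_v\Phi|^2 .
\]
Moving $x$ along the line leaves $\nabla_x\Phi$ fixed and changes $\nabla_v\Phi$ by a multiple of $\nabla_x\Phi$. So $Q$ depends only on $\ell$. Under reversal of orientation, $h$, $\alpha$ and $Q$ are even, while $\Phi$ and $\omega$ are odd.

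On every pencil, $h$, $\Phi$ and $\Phi_0$ are nonconstant trigonometric polynomials. Indeed, unless $v_1$ vanishes on the whole circle, the power of $v_1$ contributes a highest harmonic that no other term can cancel. In the exceptional case, the power of $v_2$ does so.

Also, $Q$ is analytic and has finitely many zeros on every pencil. Every great circle contains a point with $v_3=0$. At such a point $\nabla_x\Phi=(v_2,-v_1,0)\ne0$ and $\partial_{v_3}\Phi=1$, so $Q>0$.

Next consider a pencil in $\cP(4,13)$ with $|\theta\cdot x|\ge2$. The map $v\mapsto\omega$ is a diffeomorphism from it onto the great circle $S\cap x^\perp$. Its open subset $\{r<5,\ t>-1\}$ is nonempty, since it contains a suitably oriented line through $(\theta\cdot x)\theta$. By compactness, the image of this subset always contains an arc of some fixed length $\lambda_0\in(0,\pi)$. The oscillation of $\Phi_0$ on great-circle arcs of length $\lambda_0$ has a positive lower bound. We can therefore fix $k$ so large that the odd function
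\[
\sigma(\omega)=\sin(k\Phi_0(\omega))
\]
takes the value $1$ on every great-circle arc of length $\lambda_0$.

For parameters $\eta\in(0,1)$ and $N\ge1$, put $f=\alpha Q\sin(N\Phi)$ and
\begin{align*}
E_0&=\{\ell\in O:|f|<\eta\}\cup\{0\le h<\eta\},\\
E_1&=\{\ell\in O:f\ge\eta\},\\
E_2&=\{h\ge\eta,\ r<5,\ \sigma(\omega)>1/2\}.
\end{align*}

\begin{lemma}\label{le:pencils}
There is $c_0>0$ with the following property. For every $\varepsilon>0$ there is $\eta\in(0,1)$ such that, for all large $N$, each pencil in $\cP(4,13)$ meets
\begin{enumerate}
\item[(a)] $E_0$ in length at most $\varepsilon$;
\item[(b)] $(E_1\cup E_2)\cap\{t>-1\}$ in length at least $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restrictions of $\Phi$ to these pencils form a compact family of nonconstant trigonometric polynomials of degree at most five. Outside a bounded number of arcs of arbitrarily small total length, their derivatives are uniformly bounded away from zero. Their second derivatives are uniformly bounded. Cutting the remainder into short arcs, on which the derivative is nearly constant, shows that $N\Phi$ equidistributes modulo $2\pi$ as $N\to\infty$. The error in length tends to zero uniformly over pencils and subarcs.

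(a) As $\eta\downarrow0$, the closed sets $Z_\eta=\{h\le\eta,\ \alpha Q\le\sqrt\eta\}$ decrease to a subset of $\{h=0\}\cup\{Q=0\}$. This set is finite on each pencil. The length of $Z_\eta$ on a pencil is upper semicontinuous in the pencil, so it tends to zero uniformly by Dini's argument. On $E_0\setminus Z_\eta$ we have $|\sin(N\Phi)|<\sqrt\eta$. By equidistribution, this part has length at most $C\sqrt\eta+o(1)$.

(b) Each pencil contains a closed arc on which $t>-1$ and either
\[
\alpha Q>0,\qquad\text{or}\qquad h>0,\ r<5,\ \sigma(\omega)>1/2 .
\]
If the pencil meets $O$, the first alternative holds after choosing a suitable orientation. Otherwise $|\theta\cdot x|>2$, and the second holds by the choice of $k$ and because $h$ has finitely many zeros. These strict inequalities persist on nearby pencils. By compactness, the arc can be chosen with a fixed length $c_1>0$, and with $\alpha Q\ge c_2$ or $h\ge c_2$ respectively, for a fixed $c_2>0$. Take $\eta\le c_2/2$. In the second case the arc lies in $E_2$. In the first case $\sin(N\Phi)\ge1/2$ on at least a quarter of the arc for large $N$, and that part lies in $E_1$. Set $c_0=c_1/4$.
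\end{proof}

Let $\clip(s)=\max\{-1,\min\{1,s\}\}$, and define
\[
\tau(\ell)=\begin{cases}14\clip(f/\eta),&\ell\in O,\\ 14\clip(4\sigma(\omega))\clip(h/\eta),&\ell\notin O.\end{cases}
\]
This function is continuous and odd. Our record is
\[
K=\bigl\{\bigl(z+(\tau(\ell)-1)v,\ z+\tau(\ell)v\bigr):r\le7\bigr\}.
\]
It is compact. Each unoriented line with $r\le7$ carries two votes, which have the same winner because $\tau$ is odd. So $K$ satisfies the segment axiom.

\subsection{The record is not rationalizable}

Fix $\varepsilon\in(0,1/4)$, take $\eta$ from Lemma~\ref{le:pencils}, and let $N$ be large. Below, $C$ and $c$ denote positive constants independent of $\varepsilon$, $\eta$, $N$ and the electorate. The required size of $N$ depends only on $\varepsilon$ and $\eta$.

Suppose a classical electorate rationalizes $K$. Put
\[
\Lambda=\E\int_{(x,n(x))\in\cP(4,13)}H\,dx\in(0,\infty),\qquad\nu(\ell)=\nu_\ell([-12,12]).
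\]
We will show that $\Lambda\le C\varepsilon\Lambda$, which is a contradiction for small $\varepsilon$.

If $r\le4$ and $|p(\ell)|\le12$, the peak $x$ satisfies $(x,n(x))\in\cP(4,13)$. Lemmas~\ref{le:tangent}(a) and~\ref{le:pencils}, with \eqref{eq:spread}, therefore give
\begin{equation}\label{eq:three}
\int_{r\le4}\nu\,d\ell\le2\pi\Lambda,\qquad
\int_{E_0}\nu\,d\ell\le\varepsilon\Lambda,\qquad
\Lambda\le C\int_{E_1\cup E_2}\nu_\ell([-1,13])\,d\ell .
\end{equation}
On a line with $r\le7$, more than half of the peaks exceed $\tau-1$, and more than half lie below $\tau+1$. This has three consequences.
\begin{enumerate}
\item[(R1)] $m(\ell,t)>0$ for $t\le\tau-1$, and $m(\ell,t)<0$ for $t\ge\tau+1$.
\item[(R2)] Let $|t|\le10$. If $\tau>-11$, then $m(\ell,t)\ge-2\nu(\ell)$. If $\tau<11$, then $m(\ell,t)\le2\nu(\ell)$.
\item[(R3)] If $\tau=14$ and $t<-1$, then $m(\ell,t)\ge2\nu_\ell([-1,13])$.
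\end{enumerate}
Fix a smooth $\kappa:\R\to[0,1]$ that equals $1$ on $[-9,9]$ and is supported in $[-10,10]$. Put $M(\ell)=\int\kappa(t)|m(\ell,t)|\,dt$.

\medskip
\noindent\emph{Step 1: margins are small on $O$.} We prove that
\begin{equation}\label{eq:inner}
\int_OM\,d\ell\le C\varepsilon\Lambda .
\end{equation}
Let $J_1,J_2,J_3$ be the components of $\nabla_x\times\nabla_v$. These are the ultrahyperbolic operators of John (1938). Write $J^2=\sum_iJ_i^2$. Fix a smooth $\gamma\ge0$ supported in $[1,2]$ with integral one, and define on $\R^3\times\R^3$
\[
\psi(x,v)=N^{-4}\gamma(|v|)\,\kappa(t)\,\alpha\sin(N\Phi).
\]
Then $\|\psi\|_{C^3}\le C/N$. The terms in which all four derivatives fall on the sine give
\begin{equation}\label{eq:symbol}
J^2\psi=\gamma(|v|)|v|^{-2}\kappa(t)f+O(1/N),
\end{equation}
where the error vanishes unless $\ell\in O$, $|t|\le10$ and $1\le|v|\le2$.

Two integrations by parts in $v$, with $\sum_i(\nabla_x\times\theta)_i^2=\Delta_x-(\theta\cdot\nabla_x)^2$, yield
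\[
\int_{\R^3}\sgn(\theta\cdot v)J^2\psi\,dv=\operatorname{div}^2\Psi,\qquad
\Psi=-2(I-\theta\theta^{\top})\int_{\{v:\,v\cdot\theta=0\}}\theta\cdot\nabla_v\psi\,dv .
\]
The last integral is over a plane. The matrix $\Psi$ is supported in $\cP(3,11)$, and $\|\Psi\|_{C^2}\le C/N$. Set $\theta=n(x)$, integrate in $x$, and average over voters. From \eqref{eq:key}, \eqref{eq:three} and \eqref{eq:symbol},
\begin{equation}\label{eq:upper}
\int_Of\!\int\kappa m\,dt\,d\ell
\le\frac CN\Bigl(\Lambda+\int_O\int_{-10}^{10}|m|\,dt\,d\ell\Bigr)
\le\frac CN\Bigl(\Lambda+\int_OM\,d\ell\Bigr).
\end{equation}
The second inequality holds because $m(\ell,\cdot)$ varies by at most $2\nu(\ell)$ on $[-10,10]$.

Now take $\ell\in O$. If $|\tau|\ge11$, then $|f|\ge\eta/2$, and by (R1) the margin has the sign of $f$ on $[-10,10]$. If $|\tau|<11$, then $|f|<\eta$, so $\ell\in E_0$, and $M\le40\nu$ by (R2). In both cases
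\[
f\int\kappa m\,dt\ge\tfrac\eta2M-60\,\eta\,\nu\,\mathbf 1_{E_0}.
\]
Together with \eqref{eq:three} and \eqref{eq:upper}, this gives
\[
\Bigl(\frac\eta2-\frac CN\Bigr)\int_OM\,d\ell\le\Bigl(\frac CN+60\eta\varepsilon\Bigr)\Lambda .
\]
Taking $N$ so large that $C/N\le\eta\varepsilon$ proves \eqref{eq:inner}.

\medskip
\noindent\emph{Step 2: a balanced weight on the outer lines.} Fix a smooth $\zeta_0\ge0$ on $\R$ that is positive exactly on $(1/4,\infty)$. For $e\in S$, the function $\zeta_0(\sigma(\omega))$ is positive somewhere in every open half of the circle $S\cap e^\perp$. Hence
\[
\lambda\mapsto\int_{S\cap e^\perp}\zeta_0(\sigma(\omega))\exp(\lambda\cdot\omega)\,d\omega
\]
is coercive on the plane $e^\perp$ and has positive definite Hessian. Its minimizer $\lambda(e)$ is smooth in $e$ by the implicit function theorem. With $\zeta(e,\omega)=\zeta_0(\sigma(\omega))\exp(\lambda(e)\cdot\omega)$, the first-order condition is
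\begin{equation}\label{eq:balance}
\int_{S\cap e^\perp}\zeta(e,\omega)\,\omega\,d\omega=0 .
\end{equation}
Fix a smooth nonzero $\beta\ge0$ supported in $[6,7]$, and a smooth $\chi\ge0$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define a smooth weight and its hemispherical transform by
\[
w(x,v)=\beta(|x|)\,\chi(r)\,r^{-3}\,\zeta(x/|x|,\omega),\qquad
W(x,\theta)=\int_S\sgn(\theta\cdot v)\,w(x,v)\,dv .
\]
Then $W$ is smooth and odd in $\theta$, and $\iint wm\,dx\,dv=\E\int W(x,n(x))\,dx$.

We claim that $W$ is supported in $\cP(1,7)$. Let $|\theta\cdot x|\ge1$ and $e=x/|x|$. Write $v=(\xi+be)/\sqrt{1+b^2}$, with $\xi\in S\cap e^\perp$ and $b\in\R$. Then $\omega=e\times\xi$, $r=|x|/\sqrt{1+b^2}$ and $dv=(r/|x|)^3\,db\,d\xi$. So
\[
W(x,\theta)=\frac{\beta(|x|)}{|x|^3}\int\zeta(e,e\times\xi)\int_\R\chi(r)\sgn(\theta\cdot\xi+b\,\theta\cdot e)\,db\,d\xi .
\]
The sign changes at $b_0=-\theta\cdot\xi/\theta\cdot e$. The corresponding line belongs to the pencil $(x,\theta)$, so it has $r\ge|\theta\cdot x|\ge1$. Thus $\chi(r)=1$ for $|b|\le|b_0|$. As $\chi(r)$ is even and compactly supported in $b$, the inner integral equals $2\,\theta\cdot\xi/|\theta\cdot e|$. This is linear in $\xi$, and \eqref{eq:balance} gives $W(x,\theta)=0$.

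\medskip
\noindent\emph{Step 3: the weighted margin is small.} Put $y=x-(\theta\cdot x)\theta$, and contract $W$ within each plane:
\[
W_s(x,\theta)=s^{-2}\,W\bigl((\theta\cdot x)\theta+y/s,\ \theta\bigr),\qquad1/7\le s\le1 .
\]
These functions are odd in $\theta$ and supported in $\cP(1,7)\cap\{|y|\le7s\}$. For a test function $\phi$,
\[
\int W_s\,\phi\,dx=\int W(x,\theta)\,\phi\bigl((\theta\cdot x)\theta+sy\bigr)\,dx .
\]
Differentiating twice in $s$ shows that $\partial_s^2W_s=\operatorname{div}^2(s^{-2}yy^{\top}W_s)$. Taylor's formula now gives $W=W^0+\operatorname{div}^2\Psi^0$, where
\[
W^0=\bigl(W_s+\tfrac67\partial_sW_s\bigr)\big|_{s=1/7},\qquad
\Psi^0=yy^{\top}\int_{1/7}^1(1-s)s^{-2}W_s\,ds .
\]
The function $W^0$ is smooth, odd in $\theta$, and supported in $\{|x|\le2\}$.

We use the classical fact that the transform $g\mapsto\int_S\sgn(\theta\cdot v)g(v)\,dv$ is a bijection of the smooth odd functions on $S\subset\R^3$, with inverse continuous in the $C^\infty$ topology (see Rubin, 1999). It acts on spherical harmonics of odd degree $j$ by nonzero multipliers of order $j^{-3/2}$. Hence $W^0$ is the transform of a bounded continuous weight supported in $\{|x|\le2\}$. Applying \eqref{eq:key} to $\Psi^0$, we obtain
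\[
\Bigl|\iint wm\,dx\,dv\Bigr|\le C\iint_{|x|\le2}|m|\,dx\,dv+C\int_{r\le2}\nu_\ell([-8,8])\,d\ell .
\]
For $8<t<9$ we have $2\nu_\ell([-8,8])\le m(\ell,-t)-m(\ell,t)$. Since $\{r\le2\}\subset O$, both terms are at most $C\int_OM\,d\ell$. By \eqref{eq:inner},
\begin{equation}\label{eq:outer}
\Bigl|\iint wm\,dx\,dv\Bigr|\le C\varepsilon\Lambda .
\end{equation}

\medskip
\noindent\emph{Step 4: the contradiction.} On $E_1$ we have $\tau=14$. By (R3) and \eqref{eq:inner},
\begin{equation}\label{eq:E1}
\int_{E_1}\nu_\ell([-1,13])\,d\ell\le\int_OM\,d\ell\le C\varepsilon\Lambda .
\end{equation}
To treat $E_2$, split the integral in \eqref{eq:outer} according to the value of $h$. Wherever $w>0$, we have $r\le7$, $|t|\le7$ and $\sigma(\omega)>1/4$.
\begin{itemize}
\item Lines with $h<0$ contribute at least $-C\int_OM\,d\ell\ge-C\varepsilon\Lambda$.
\item Where $0\le h<\eta$ and $w>0$, we have $\tau\ge0$. By (R2) and \eqref{eq:three}, these lines contribute at least $-C\int_{E_0}\nu\,d\ell\ge-C\varepsilon\Lambda$.
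\item Where $h\ge\eta$ and $w>0$, we have $\tau=14$, so $m>0$ by (R1). A line in $E_2$ has $2<r<5$ and $\sigma(\omega)>1/2$. It crosses the shell $6\le|x|\le7$ once while $t<-1$, so $\int_{t<-1}w\,dt\ge c$. By (R3), the lines with $h\ge\eta$ contribute at least $2c\int_{E_2}\nu_\ell([-1,13])\,d\ell$.
\end{itemize}
Therefore \eqref{eq:outer} implies
\begin{equation}\label{eq:E2}
\int_{E_2}\nu_\ell([-1,13])\,d\ell\le C\varepsilon\Lambda .
\end{equation}
Substituting \eqref{eq:E1} and \eqref{eq:E2} into the last inequality of \eqref{eq:three} gives $\Lambda\le C\varepsilon\Lambda$. Choose $\varepsilon<1/C$, then $\eta$, then $N$. None of these choices depends on the electorate. Since $0<\Lambda<\infty$, the resulting record has no classical rationalization. \qed

\end{document}
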